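# A short proof of the families contact invariant theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muñoz-Echániz extended the contact invariant in monopole Floer homology to a map defined on the homology of the space of contact structures, and proved that this map commutes with the actions of $U$ and $H_1(Y)$. We give a shorter proof, for all closed contact 3-manifolds and all coefficient rings. Every solution counted by the invariant traces a path from a critical point to the canonical configuration of its contact structure. The module property is Stokes' theorem for these paths.

## 1. The theorem

Let $Y$ be a closed, connected, oriented 3-manifold with a positive co-oriented contact structure $\xi$. Let $\mathcal C$ be the path component of $\xi$ in the space of contact structures. Let $R$ be a commutative unital ring, and put
$$\mathbb A=R[U]\otimes\textstyle\bigwedge^*(H_1(Y;\mathbb Z)/\text{torsion}).$$
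As in [ME], we identify $\widecheck{HM}_*(-Y,\mathfrak s_\xi;R)$ with $\widehat{HM}^*(Y,\mathfrak s_\xi;R)$ by duality.

Let $\mathcal B$ be the blown-up configuration space of $(Y,\mathfrak s_\xi)$ modulo gauge. Let $\mathcal U\to Y\times\mathcal B$ be the line bundle on whose fibre over $y$ a gauge transformation $v$ acts by $v(y)$. Let $\boldsymbol\xi\to Y\times\mathcal C$ be the tautological plane bundle. Fix $p\in Y$, and let $ev:\mathcal C\to S^2$ record the contact plane at $p$. Orient $S^2$ so that its tautological plane bundle has Euler number $2$.

Each generator of $\mathbb A$ determines integral classes $u$ and $\bar u$ of the same degree $d$:

| generator | $d$ | $u\in H^d(\mathcal B)$ | $\bar u\in H^d(\mathcal C)$ |
|---|---|---|---|
| $U$ | 2 | $[p]\backslash c_1(\mathcal U)$ | $ev^*[S^2]^\vee$ |
| $h\in H_1(Y)$ | 1 | $h\backslash c_1(\mathcal U)$ | $\frac12\,h\backslash c_1(\boldsymbol\xi)$ |

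The generator acts on Floer cohomology by cup product with $u$, and on $H_*(\mathcal C;\Lambda_R)$ by cap product with $\bar u$. Here $\Lambda_R=\Lambda\otimes R$, where $\Lambda$ is the orientation local system recalled in §2. Our convention is $\langle c,\bar u\cap T\rangle=\langle c\cup\bar u,T\rangle$.

**Theorem** (Muñoz-Echániz [ME, Theorem 1.5]). *There are $R$-linear maps*
$$\mathbf{Fc}:H_n(\mathcal C;\Lambda_R)\to\widecheck{HM}_{[\xi]+n}(-Y,\mathfrak s_\xi;R),\qquad n\ge0,$$
*natural under orientation-preserving diffeomorphisms, such that:*

*(A) $\mathbf{Fc}(1)$ is the contact invariant $\mathbf c(\xi;R)$. Here a generator of $\Lambda$ at $\xi$ fixes both $1\in H_0$ and the sign of $\mathbf c(\xi;R)$.*

*(B) $\mathbf{Fc}$ is a map of $\mathbb A$-modules.*

**Corollary** ([ME, Theorem 1.2]). *If $\mathbf c(\xi;\mathbb Q)\notin\operatorname{Im}U$, then $ev\circ s$ has degree zero for every $s:S^2\to\mathcal C$.*

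*Proof.* The local system $s^*\Lambda$ is trivial, and the theorem gives $U\,\mathbf{Fc}(s_*[S^2])=\pm\deg(ev\circ s)\,\mathbf c(\xi;\mathbb Q)$. ∎

### Previous work

The invariant $\mathbf c(\xi)$ is due to Kronheimer, Mrowka, Ozsváth and Szabó [KM97, KMOS]. Homotopy refinements for a single contact structure on a rational homology sphere appear in [IT, Ro].

The only proof of the theorem that I know is the one in [ME]. It obtains (B) from additional moduli spaces, in which a constraint on the spinor or the holonomy travels from one end of the 4-manifold to the other. This requires moving perturbations, a transversality theory for constraints, uniform exponential decay [KM97, Z], and an implicit function argument at infinity. The compactifications have seven types of boundary, three of them boundary-obstructed.

### What is new

The equations and the count defining $\mathbf{Fc}$ are those of [ME]. The proof is new in three places, and it needs none of the ingredients just listed.

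1. **Property (B) is proved by topology alone** (§5), using the unconstrained moduli spaces. This realises the heuristic of [ME] that $\mathbf{Fc}$ is the pushforward by the canonical configuration map. We parametrise trajectories by action, as Barraud and Cornea do [BC].
2. **A mass term removes all reducibles** from the relevant moduli spaces (§4). Only two types of boundary remain. The idea of moving the reducibles to distant gradings appears in Frøyshov's work [F].
3. **Compactness on the cone follows from a cutoff argument** (§3), applied to the energy identity of [T, KM97]. No decay rate is needed.

We quote the foundations of monopole Floer homology and the local theory for a single contact structure, as stated in §2. We use no result of [ME]. The refinement concerning exact triangles in [ME] is a separate theorem and is not treated here.

## 2. The equations and the standard facts

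Replace $\mathcal C$ by the weakly equivalent space of pairs $x=(\lambda,j)$, where $\lambda$ is a contact form for a structure in $\mathcal C$ and $j$ is a positive complex structure on $\ker\lambda$. All singular simplices will be smooth. Each $x$ gives a metric $g_x=\lambda^2+\frac12d\lambda(\cdot,j\cdot)$.

Fix a metric $g$ on $Y$, and a spinor bundle $S$ with Clifford multiplication $\rho$ representing $\mathfrak s_\xi$. Put $Z=\mathbb R\times Y$ and $Z_+=[0,\infty)\times Y$. Give $Z$ the metric $dt^2+h_t$, where $h_t$ interpolates by a fixed cutoff between $g$ for $t\le1$ and $t^2g_x$ for $t\ge2$. The cone $\{t\ge2\}$ is almost Kähler, with form $\omega=\frac12d(t^2\lambda)$.

Using the positive symmetric isometry between $h_t$ and $g$, we take $S^\pm$ to be pullbacks of $S$ for every $x$. The $-2i$ eigenline of $\rho(\omega)$ is then a line bundle $E_x\subset S$ independent of $t$, and
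$$S=E_x\oplus(E_x\otimes\ker\lambda).\tag{1}$$
The bundle $E_x$ is trivial because $\ker\lambda$ induces $\mathfrak s_\xi$.

Choose a unit section $\Phi_x$ of $E_x$. Let $A_x$ be the spin-c connection on $Z$ for which $b:=\nabla_{A_x}\Phi_x$ is orthogonal to $\Phi_x$. On the cone, $A_x$ is dilation invariant and $D_{A_x}\Phi_x=0$ [T]. The *canonical configuration* $\gamma_x=(A_x,\Phi_x)$ is unique up to $t$-independent gauge transformations. It can be chosen smoothly over a simplex.

For $\gamma=(A,\Phi)$ put
$$\mathfrak F(\gamma)=\big(\tfrac12\rho(F^+_{A^t})-(\Phi\Phi^*)_0,\ D_A\Phi\big),\qquad G(\gamma)=\mathfrak F(\gamma)-\chi\,\mathfrak F(\gamma_x),$$
where $A^t$ is the induced connection on $\det S^+$. The cutoff $\chi$ is $0$ for $t\le2$ and $1$ for $t\ge3$. For a fixed large $k$, the equations are
$$G(\gamma)+\chi_1\hat{\mathfrak q}(\gamma)+\chi_2\hat{\mathfrak p}(\gamma)=0,\qquad \gamma-\gamma_x\in L^2_k(Z_+).\tag{2}$$
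Here $\chi_1$ is $1$ near $\{t\le0\}$ and $0$ for $t\ge1$, and $\chi_2$ is a bump function supported in $(0,1)$. We divide by gauge transformations $v$ with $1-v\in L^2_{k+1}(Z_+)$. Different choices of $\Phi_x$ give canonically identified quotients.

The perturbations $\mathfrak p,\mathfrak q$ lie in a large Banach space of tame perturbations [KM, §11.6], and $\mathfrak q$ is admissible. On $\{t\le0\}$, equation (2) is the downward gradient flow of the perturbed Chern–Simons–Dirac functional $\mathcal L_{\mathfrak q}$. We take $\mathcal L_{\mathfrak q}-\mathcal L$ to be a bounded function plus a multiple of the squared $L^2$ norm of the spinor. This is possible because the cylinder functions of [KM, §11.1] are bounded, and the gradient of the squared norm is tame.

For a simplex $\sigma$ in $\mathcal C$ and a critical point $\mathfrak a$, let $M(\mathfrak a,\sigma)$ be the moduli space of solutions over the interior of $\sigma$ with limit $\mathfrak a$ at $-\infty$. Let $\pi$ be its projection to the simplex. Let $\breve M(\mathfrak a,\mathfrak b)$ be the space of unparametrised trajectories. A subscript denotes the part of that expected dimension, and a superscript $+$ denotes compactification.

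We use the following standard facts.

**(F1) Local theory for one contact structure** ([KM97, §3], [KMOS, §6.3], [E, §4]). Fix $x$. The solutions on $Z_+$ form a Hilbert manifold and are irreducible on every slice. The space $M(\mathfrak a,x)$ is the fibre product over $\mathcal B$ of this manifold with the manifold of half-trajectories leaving $\mathfrak a$. The linearised problem is Fredholm, and it is surjective when $\mathfrak p$ is allowed to vary.

**(F2) Interior compactness** ([KM, §§5.1, 10.7, 24.5]). Consider solutions on a compact domain, with $L^2$ bounds on the curvature, on $\nabla_A\Phi$ and on $|\Phi|^2$. After gauge transformations, a subsequence converges smoothly in the interior.

**(F3) Breaking and gluing** ([KM, §§16, 18–20, 24.6–24.8]). If solutions converge on $Z_+$ and the drop of $\mathcal L_{\mathfrak q}$ along $\{t\le0\}$ is bounded, a subsequence converges to a broken solution. Near a once-broken solution with regular pieces and irreducible critical points, the completed moduli space is a topological manifold with boundary. Gluing preserves orientations. The same statements hold when a neck is stretched [KM, §26.1]. These arguments take place on the cylinder, and apply to $Z$ through the fibre product in (F1), as in [KMOS].

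**(F4) The module structure** ([KM, §§21, 25.3]). A class $u\in H^d(\mathcal B)$ acts on Floer cohomology by the transpose of a chain map $m_u$. Its entry between irreducible critical points is the value of a Čech cocycle for $u$ on the space $\mathbb R\times\breve M_{d-1}(\mathfrak a,\mathfrak b)$ of parametrised trajectories, mapped to $\mathcal B$ by the time-zero slice. Any cocycle may be used, after refining its cover.

In orthonormal frames on $\{t\ge3\}$, the coefficients of (2) are nonpositive powers of $t$ times smooth functions of $(y,x)$. So (2) depends smoothly on $x$. By (F1) and the Sard–Smale theorem, one generic $\mathfrak p$ makes the moduli spaces regular over any given finite set of simplices and all their faces.

**Orientations.** The fibre $\Lambda(x)$ is the integral orientation line of the linearised, gauge-fixed operator on $Z_+$, with spectral boundary condition, at a configuration with reducible boundary value. This is the definition in [ME]. Fix the usual orientation data at the critical points. By gluing of determinant lines [KM, §§20.3, 24.8], a generator of $\Lambda(x)$ orients the linearisation on $Z$ for every $\mathfrak a$.

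Each simplex will carry a trivialisation of $\sigma^*\Lambda$. We orient $M(\mathfrak a,\sigma)$ with the simplex directions last. We orient the factor $\mathbb R$ in (F4) along the flow.

## 3. Compactness

In this section $x$ ranges over a compact family, and all constants are uniform in $x$. Write
$$A=A_x+a,\qquad F=da,\qquad \Phi=\alpha\Phi_x+\beta\ \text{ with }\beta\perp\Phi_x,$$
and put
$$e=|F|^2+|\nabla_a\alpha|^2+|\nabla_A\beta|^2+\tfrac14(1-|\Phi|^2)^2+|\beta|^2,\qquad \mathcal E=\int_{Z_+}e.$$
Use $A_x|_{t=0}$ as the base connection for $\mathcal L$.

**Lemma 1.** *There are $t_0\ge3$ and $C$ such that the following hold for every configuration with $\gamma-\gamma_x\in L^2_k(Z_+)$.*

*(a) If $r\ge t_0$ and $e=0$ near $\{t=r\}$, then $\int_{t\ge r}e\le2\int_{t\ge r}|G(\gamma)|^2$.*

*(b) $\mathcal E\le2\int_{Z_+}|G(\gamma)|^2+4\mathcal L(\gamma|_{t=0})+C$.*

*Proof.* By density we may assume that $\gamma=\gamma_x$ for large $t$. The Weitzenböck formula reads
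$$D_A^*D_A=\nabla_A^*\nabla_A+\rho(F^+)+Q,$$
with $Q$ independent of $\gamma$. By dilation invariance $b=O(t^{-1})$, while $Q$ and $F_0:=F_{A_x^t}$ are $O(t^{-2})$.

For $t\ge3$, expand $|G|^2$ and apply this formula. The terms $\langle\rho(F^+)\Phi,\Phi\rangle$ cancel, leaving
$$\begin{aligned}|G|^2={}&|F|^2+\tfrac14(1-|\Phi|^2)^2+|\beta|^2+|\nabla_A\Phi|^2+\langle Q\Phi,\Phi\rangle\\&-*(F\wedge F+iF\wedge\omega)+\operatorname{div}V.\end{aligned}\tag{3}$$
The Weitzenböck vector field $V$ vanishes where $D_A\Phi=0$ and $d|\Phi|^2=0$.

Since $D_{A_x}\Phi_x=0$, we have $Q\Phi_x=-\nabla_{A_x}^*b$. Substituting $\nabla_A\Phi=\nabla_a\alpha\otimes\Phi_x+\alpha b+\nabla_A\beta$ therefore gives
$$\begin{aligned}|\nabla_A\Phi|^2+\langle Q\Phi,\Phi\rangle={}&|\nabla_a\alpha|^2+|\nabla_A\beta|^2+\langle Q\beta,\beta\rangle\\&-4\operatorname{Re}\langle\nabla_a\alpha\cdot b,\beta\rangle+2\operatorname{div}\operatorname{Re}\langle\alpha b,\beta\rangle.\end{aligned}\tag{4}$$
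So $|G|^2=(1+O(t^{-1}))\,e$ up to exact terms. Their primitives are multiples of $V$, $a\wedge F$, $F\wedge t^2\lambda$ and $\operatorname{Re}\langle\alpha b,\beta\rangle$. All four vanish on open sets where $e=0$. This proves (a).

For (b), integrate over $Z_+$. Before using the last two primitives, multiply them by a cutoff $\zeta$ that is $0$ for $t\le t_0$ and $1$ for $t\ge t_0+1$. The errors from $\zeta$ and from the region $t\le t_0$ are supported in $\{t\le t_0+1\}$. They are bounded by
$$C(1+|F|+|\Phi|^2+|\Phi||\nabla_A\Phi|)\le C'(1+e^{3/4}).$$
The first two primitives contribute the boundary term
$$\int_{t=0}\big(a\wedge da-\langle D_Y\Phi,\Phi\rangle\big)=-2\mathcal L(\gamma|_{t=0})+\int_{Z_+}F\wedge F_0,$$
where $D_Y$ is the Dirac operator of $A$ on the slice. To estimate the last integral, note that
$$F-d(\bar\alpha\nabla_a\alpha)=(1-|\alpha|^2)F-\overline{\nabla_a\alpha}\wedge\nabla_a\alpha=O(e).$$
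Since $F_0$ is closed, we may replace $F$ in that integral by $F-d(\zeta\bar\alpha\nabla_a\alpha)$. Altogether,
$$\int_{Z_+}|G|^2\ge(1-O(t_0^{-1}))\,\mathcal E-C_{t_0}(1+\mathcal E)^{3/4}-2\mathcal L(\gamma|_{t=0}).$$
Taking $t_0$ large proves (b). ∎

We also need the usual small-energy estimate. There is $\epsilon_0>0$ with the following property. If a solution has $\int_Be<\epsilon_0$ on a unit ball $B\subset\{t\ge t_0\}$, then $|\alpha|\ge\frac12$ on the half-size ball $B'$, and
$$\|\gamma-\gamma_x\|^2_{L^2_k(B')}\le C\int_Be\qquad\text{in the gauge }\alpha>0.\tag{5}$$
Indeed, these balls have uniformly bounded geometry, and a solution with $e=0$ is gauge equivalent to $\gamma_x$. So (F2) makes $\gamma$ smoothly close to $\gamma_x$ in the interior, in the gauge $\alpha>0$. In this gauge $|\nabla_a\alpha|^2=|d\alpha|^2+\alpha^2|a|^2$, so $|\gamma-\gamma_x|^2\le Ce$. Elliptic estimates for the difference of two solutions, applied in a local Coulomb gauge, give the derivatives.

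**Lemma 2.** *Along any sequence in $M_i(\mathfrak a,\sigma)$, the drop of $\mathcal L_{\mathfrak q}$ on $\{t\le0\}$ is bounded. A subsequence converges in $L^2_k$ on $Z_+$, up to gauge, to a solution over the closed simplex.*

*Proof.* For a solution, tameness and the trace inequality give
$$\int_{Z_+}|G|^2\le C\big(1+\|\Phi\|^2_{L^2([0,1]\times Y)}\big)\le C'(1+\mathcal E)^{1/2},$$
$$|\mathcal L_{\mathfrak q}-\mathcal L|(\gamma|_{t=0})\le C\big(1+\|\Phi|_{t=0}\|^2_{L^2}\big)\le C'(1+\mathcal E)^{3/4}.$$
Let $\tilde{\mathfrak a}$ be the representative of $\mathfrak a$ to which $\gamma$ converges in temporal gauge. Lemma 1(b) now gives
$$0\le\mathcal E\le8\mathcal L_{\mathfrak q}(\gamma|_{t=0})+C\le8\mathcal L_{\mathfrak q}(\tilde{\mathfrak a})+C.$$
Changing $\tilde{\mathfrak a}$ by a gauge transformation of class $\eta\in H^1(Y;\mathbb Z)$ changes both $\mathcal L_{\mathfrak q}$ and the index by fixed nonzero multiples of $\langle\eta\cup c_1(\mathfrak s_\xi),[Y]\rangle$ [KM, §§4.1, 14.4]. The index is fixed, so $\mathcal L_{\mathfrak q}(\tilde{\mathfrak a})$ is bounded. Hence both $\mathcal E$ and the drop are bounded.

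By (F2), after gauge transformations, a subsequence $(x_m,\gamma_m)$ converges on compact sets to a solution $(x,\gamma)$ with finite $\mathcal E$. It remains to control the tails.

Given a small $\epsilon>0$, choose $r>t_0+1$ such that $\int_{t\ge r-1}e(\gamma)<\epsilon$. For large $m$, the energy of $\gamma_m$ on $\{r-1\le t\le r+2\}$ is less than $\epsilon$. So (5) applies to $\gamma_m$ on the shell $\{r\le t\le r+1\}$.

On this shell, pass to the gauge $\alpha_m>0$, cut $\gamma_m-\gamma_{x_m}$ off to zero near $t=r$, and return to the original gauge. The resulting configuration has $e=0$ near $t=r$. It equals $\gamma_m$ for $t\ge r+1$, and it satisfies $\int_{t\ge r}|G|^2\le C\epsilon$. Lemma 1(a) gives
$$\int_{t\ge r+1}e(\gamma_m)\le2C\epsilon.$$
By (5), the tails of $\gamma_m-\gamma_{x_m}$ are then uniformly small in $L^2_k$ in the gauge $\alpha_m>0$. The gauge transformations achieving $\alpha_m>0$ converge locally, and they extend to $Z_+$ by retracting it onto the end. This proves convergence in $L^2_k$. ∎

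## 4. Construction of the invariant

### Removing the reducibles

If $c_1(\mathfrak s_\xi)$ is not torsion, admissible perturbations have no reducible critical points. If it is torsion, the index of (2) for fixed $x$ is an integer $\operatorname{ind}\mathfrak a$ depending only on $\mathfrak a$. Differences of these integers are the relative gradings.

**Lemma 3.** *For every $N$, we can choose $\mathfrak q$ so that every boundary-unstable critical point has index less than $-N-1$.*

*Proof.* Start with any admissible perturbation. Before blowing up, there are finitely many reducible critical points. Over each of them, the critical points in the blow-up are the eigenlines of the perturbed Dirac operator. The boundary-unstable ones are those with negative eigenvalue. The index drops by $2$ from each negative eigenvalue to the next lower one [KM, §§10.3, 14.6].

Add $\frac\mu2\|\Psi\|^2_{L^2}$ to the functional, where $\Psi$ is the spinor. This preserves the reducible critical points and the eigenlines, and adds $\mu$ to every eigenvalue. As $\mu$ increases, an eigenline stays nondegenerate while its eigenvalue is negative, so it keeps its index. After that it becomes boundary-stable.

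The required bound therefore holds for large generic $\mu$. It persists under a small further perturbation that restores admissibility. ∎

Consider a finite set of simplices of dimension at most $N$, closed under taking faces. Choose $\mathfrak q$ as in Lemma 3, and choose $\mathfrak p$ regular for these simplices.

*No broken solution with regular pieces, over a parameter space of dimension at most $N+1$, contains a reducible critical point.* Suppose otherwise, and let $\mathfrak b$ be the last such point. The piece leaving $\mathfrak b$ is irreducible, so $\mathfrak b$ is boundary-unstable. The pieces after $\mathfrak b$ lie in moduli spaces of nonnegative dimension, so $\operatorname{ind}\mathfrak b\ge-N-1$. This is a contradiction.

The same argument applies to broken trajectories ending at an irreducible critical point of index at least $-N-1$. From now on, $\mathfrak a$ and $\mathfrak b$ denote irreducible critical points in this range, with no restriction in the non-torsion case. There are finitely many of them. They generate the Floer complex $\widehat C$ in these degrees, so the differential, the module maps and the cobordism maps reduce to their irreducible blocks.

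Let $\sigma$ be an $n$-simplex of our set. By Lemma 2 and (F3), adding broken solutions and solutions over faces gives a compact space $M_i^+(\mathfrak a,\sigma)$. Away from strata of codimension at least two, it is an oriented topological manifold with boundary
$$\partial M_i(\mathfrak a,\sigma)=\sum_{\mathfrak b,\,l}\breve M_l(\mathfrak a,\mathfrak b)\times M_{i-1-l}(\mathfrak b,\sigma)+(-1)^{i-n}M_{i-1}(\mathfrak a,\partial\sigma).\tag{6}$$
The first sign is positive because the factor $\mathbb R$ in $\mathbb R\times\breve M_l$ becomes the outward normal under gluing. The second comes from placing the simplex directions last.

### The definition

Define a Floer cochain by
$$\psi(\sigma)(\mathfrak a)=\#M_0(\mathfrak a,\sigma).$$
Let $\delta$ be the transpose of the Floer differential. The case $i=1$ of (6) gives
$$\delta\psi(\sigma)=(-1)^n\psi(\partial\sigma).\tag{7}$$
For a cycle $T$ with coefficients in $\Lambda_R$, choose data as above for the simplices of $T$, and set $\mathbf{Fc}(T)=[\psi(T)]$.

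Independence of the data is the usual continuation argument. Take two choices, giving $\psi_0$ and $\psi_1$. Let $W$ be a product cobordism interpolating between them. Its chain map $m_W$ induces, by definition, the canonical identification of the two Floer groups.

For $\ell\ge0$, attach $W$ to the second copy of $Z_+$ through a neck of length $\ell$. For $-1\le\ell\le0$, deform the data at $\ell=0$ to the first choice. Take the collar perturbations generic.

The proofs in §3 apply to this family. For bounded $\ell$, only the compact part of $Z_+$ has changed. For large $\ell$, we also use that the functional increases by at most a constant across $W$ [KM, §24.5]. No reducibles occur, because we have added only one parameter.

Let $H(\sigma)$ count the isolated solutions over $\sigma\times[-1,\infty)$. By (F3), the ends of the one-dimensional spaces give
$$m_W^*\psi_1(\sigma)-\psi_0(\sigma)=\pm\delta H(\sigma)\pm H(\partial\sigma),$$
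with signs depending only on $n$. So $\mathbf{Fc}(T)$ is independent of the data.

Any finitely many chains admit common data. By (7), $\mathbf{Fc}$ is therefore linear and depends only on the homology class of $T$.

An orientation-preserving diffeomorphism carries data, determinant lines and solutions to their counterparts. Together with independence of the data, this proves naturality.

When $\sigma$ is a point, $\psi(\sigma)$ is the cocycle defining $\mathbf c(\xi;R)$ [KMOS, §6.3], counted with signs. This proves (A). For an $n$-simplex, the solutions counted have index $-n$ rather than $0$. So the degree in $\widecheck{HM}_*(-Y)$ exceeds the degree $[\xi]$ of the contact invariant by $n$.

## 5. Proof of (B)

Fix a generator of $\mathbb A$, with classes $u,\bar u$ of degree $d\in\{1,2\}$, and fix an $n$-cycle $T$. We must show that $\mathbf{Fc}(\bar u\cap T)=m_u^*\mathbf{Fc}(T)$. Cohomology of spaces in this section is integral Čech cohomology.

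### Step 1. The canonical configuration pulls $u$ back to $\bar u$

Record a spin-c connection by its induced connection on $\det S$. An irreducible configuration on any slice of $Z$ then defines a point of $\mathcal B$. Define $f:\mathcal C\to\mathcal B$ by restricting $\gamma_x$ to a slice of the cone.

The lines $E_x$ form a line bundle $E$ over $Y\times\mathcal C$. The spinors $\Phi_x$ define a unit section of $f^*\mathcal U\otimes E$, so $f^*c_1(\mathcal U)=-c_1(E)$. By (1),
$$-2c_1(E)=c_1(\boldsymbol\xi)-c_1(S).$$
The last term is pulled back from $Y$, so it disappears on slanting with $h$ or $[p]$.

For $d=1$ we may divide by $2$, because $H^1$ is torsion-free. For $d=2$, the splitting (1) at $p$ is pulled back from the space of pairs consisting of an inner product and a co-oriented plane in $T_pY$. This space is homotopy equivalent to $S^2$, and we divide by $2$ there. In both cases,
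$$f^*u=\bar u.$$

### Step 2. A cycle for the cap product

Represent $T$ by a simplicial cycle $\sum c_\sigma\sigma$ on a finite complex $X$ mapping to $\mathcal C$. The class $\bar u$ is pulled back from the generator of $H^d(S^d)$. After subdividing, we may assume that on $X$ it is pulled back by a simplicial map $\kappa:X\to S^d$.

Choose $z$ inside a top simplex of $S^d$, and triangulate $X_z=\kappa^{-1}(z)$ compatibly with the simplices of $X$. Let $\sigma_z=\sigma\cap X_z$, oriented with the normal directions last. Then $\sum c_\sigma\sigma_z$ represents $\bar u\cap T$. Let
$$\nu\in H^d(X,X\setminus X_z)$$
be the pullback of the local orientation class at $z$. It lifts $\bar u$.

Choose the data of §4 for the simplices of both $X$ and $X_z$. Below, $\sigma$ ranges over the simplices of $X$. By regularity, $\pi(M_i^+(\mathfrak a,\sigma))$ misses $X_z$ for $i<d$, and
$$\int_{M_d(\mathfrak a,\sigma)}\pi^*\nu=\psi(\sigma_z)(\mathfrak a).\tag{8}$$

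### Step 3. Every solution is a path

Let $\mathcal B'$ be the mapping cylinder of $f:X\to\mathcal B$. It contains $X$ as its free end and retracts onto $\mathcal B$. By Step 1, $u$ extends to a class on $\mathcal B'$ that restricts to $\bar u$ on $X$.

By compactness, there is a slice $\{t=t_1\}$ of the cone on which $|\alpha|\ge\frac12$ for every solution in the finitely many spaces $M_i^+(\mathfrak a,\sigma)$ with $i\le d$. To such a solution $\gamma$, lying over $x\in X$, assign the following path in $\mathcal B'$.

- During $[0,1]$, follow the possibly broken half-trajectory from $\mathfrak a$ to $\gamma|_{t=0}$. At time $\tau$, be at the unique point where $\mathcal L_{\mathfrak q}$ has fallen by the fraction $\tau$ of its total drop. If the drop is zero, stay at $\mathfrak a$.
- During $[1,2]$, first follow the slices of $\gamma$ from $t=0$ to $t=t_1$. Next, in the gauge $\alpha>0$ on that slice, follow the straight segment to the canonical configuration $f(x)$. Finally, run along the mapping cylinder to $x$.

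The segment is irreducible, and its image in $\mathcal B$ does not depend on the choice of $\Phi_x$. We obtain a map
$$w:[0,2]\times M_i^+(\mathfrak a,\sigma)\to\mathcal B',\qquad w(0,\gamma)=\mathfrak a,\quad w(2,\gamma)=\pi(\gamma).$$

This map is continuous. Only breaking needs comment. A sequence converging to a broken trajectory follows its components on intervals of bounded length. In between, it stays near the critical points, where the functional is almost constant. The functional is strictly decreasing along each nonconstant component, so the parametrised paths converge.

The path of a broken solution $(\gamma_1,\gamma_2)$ is the trajectory $\gamma_1$ followed by the path of $\gamma_2$. This holds up to a monotone reparametrisation depending continuously on the pair.

### Step 4. A convenient cocycle

Let $K\subset\mathcal B'$ be the union of:

- the critical points $\mathfrak a$;
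- the sets $\pi(M_i^+(\mathfrak a,\sigma))\subset X$ for $i<d$;
- if $d=2$, the trajectories in the spaces $\breve M_0(\mathfrak a,\mathfrak b)$ and the paths of the solutions in the spaces $M_0(\mathfrak a,\sigma)$.

For $d=1$ the set $K$ is finite. For $d=2$ it is compact and is a countable union of points and compact $C^1$ arcs. In either case its covering dimension is less than $d$, so
$$H^d(K)=H^d(K,K\cap X)=0.$$
Also, $K\cap X$ misses $X_z$, so $\nu$ defines a class in $H^d(X,K\cap X)$.

*There is a lift $\tilde u\in H^d(\mathcal B',K)$ of $u$ that restricts to $\nu$.* Some lift exists because $H^d(K)=0$. Its restriction and $\nu$ both lift $\bar u$, so they differ by the coboundary of a class in $H^{d-1}(K\cap X)$. That class extends to $K$ because $H^d(K,K\cap X)=0$. Subtracting the coboundary of the extension gives $\tilde u$.

Suppose a compactified oriented $d$-manifold maps to $\mathcal B'$, with the added points mapping into $K$. Then $\tilde u$ pulls back to a compactly supported class, which has an integral in $\mathbb Z$. The integral is zero if the whole manifold maps into $K$.

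We compute $m_u$ with a cocycle representing $\tilde u$. By (F4),
$$\langle m_u\mathfrak a,\mathfrak b\rangle=\int_{\mathbb R\times\breve M_{d-1}(\mathfrak a,\mathfrak b)}\tilde u.$$
We also define
$$\theta(\sigma)(\mathfrak a)=\int_{(0,2)\times M_{d-1}(\mathfrak a,\sigma)}w^*\tilde u.$$

### Step 5. Stokes' theorem

Let $\sigma$ be an $n$-simplex. By the definition of $K$, the map $w$ sends all strata of codimension at least two in $[0,2]\times M_d^+(\mathfrak a,\sigma)$ into $K$. Their complement is an oriented $(d+1)$-manifold with boundary, on which $w^*\tilde u$ is a compactly supported class. Its integral over the boundary is therefore zero.

The face $\tau=0$ maps to $\mathfrak a\in K$ and contributes nothing. The face $\tau=2$ contributes (8). Hence
$$\psi(\sigma_z)(\mathfrak a)=\int_{(0,2)\times\partial M_d(\mathfrak a,\sigma)}w^*\tilde u.$$

We evaluate the right side using (6). The faces of $\sigma$ contribute $(-1)^{d-n}\theta(\partial\sigma)(\mathfrak a)$. On $\breve M_l(\mathfrak a,\mathfrak b)\times M_{d-1-l}(\mathfrak b,\sigma)$, cut each path at its break point $\mathfrak b\in K$. The integral splits into two parts.

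- The part before $\mathfrak b$ maps into $K$ unless $l=d-1$. In that case it contributes $\langle m_u\mathfrak a,\mathfrak b\rangle\,\psi(\sigma)(\mathfrak b)$.
- The part after $\mathfrak b$ maps into $K$ unless $l=0$. In that case it contributes $\#\breve M_0(\mathfrak a,\mathfrak b)\,\theta(\sigma)(\mathfrak b)$.

Adding these contributions gives
$$\psi(\sigma_z)=m_u^*\psi(\sigma)+\delta\theta(\sigma)+(-1)^{d-n}\theta(\partial\sigma).$$
Multiply by $c_\sigma$ and sum over $\sigma$. The last term vanishes because $T$ is a cycle, and the middle term is a coboundary. Thus
$$\mathbf{Fc}(\bar u\cap T)=m_u^*\,\mathbf{Fc}(T).$$
This proves (B), and with it the theorem. ∎

## References

[BC] J.-F. Barraud and O. Cornea, *Lagrangian intersections and the Serre spectral sequence*, Ann. of Math. 166 (2007).

[E] M. Echeverria, *Naturality of the contact invariant in monopole Floer homology under strong symplectic cobordisms*, Algebr. Geom. Topol. 20 (2020), 1795–1875.

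[F] K. A. Frøyshov, *Monopole Floer homology for rational homology 3-spheres*, Duke Math. J. 155 (2010).

[IT] N. Iida and M. Taniguchi, *Seiberg–Witten Floer homotopy contact invariant*, arXiv:2010.02132.

[KM97] P. Kronheimer and T. Mrowka, *Monopoles and contact structures*, Invent. Math. 130 (1997).

[KM] P. Kronheimer and T. Mrowka, *Monopoles and Three-Manifolds*, Cambridge University Press, 2007.

[KMOS] P. Kronheimer, T. Mrowka, P. Ozsváth and Z. Szabó, *Monopoles and lens space surgeries*, Ann. of Math. 165 (2007).

[ME] J. Muñoz-Echániz, *A monopole invariant for families of contact structures*, arXiv:2104.14638.

[Ro] B. Roso, *Seiberg–Witten Floer spectra and contact structures*, arXiv:2205.13059.

[T] C. H. Taubes, *The Seiberg–Witten invariants and symplectic forms*, Math. Res. Lett. 1 (1994).

[Z] B. Zhang, *Monopoles and foliations without holonomy-invariant transverse measure*, arXiv:1603.08136.
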